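\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Transitive permutation groups of typical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(n)$ be the number of transitive permutation groups of degree $n$, up to
permutation isomorphism. We show that $T(n)$ is typically exponential: outside
a set of degrees of arbitrarily small density, $(\log T(n))/n$ lies between two
positive constants. For a positive proportion of all degrees, including most of
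those with no small prime factor, we give an asymptotic formula for $T(n)$ and
describe almost all of the groups. If $n=\ell m$ is such a degree, with least
prime factor $\ell$, then $T(n)=\ell^{m/4+o(m)}$, and almost every transitive
group is built from a right ideal in the group algebra over $\F_\ell$ of a
non-abelian group of order $m$. Anagnostopoulou-Merkouri, Cameron and Suleiman
suggested, on numerical evidence, that most transitive groups are
pre-primitive. We show that, for every $\epsilon>0$, there is a positive
proportion of degrees in which at most $T(n)^\epsilon$ of them are.
\end{abstract}

\section{Introduction}

Lists of the transitive groups of small degree have been compiled since the
nineteenth century (see Hulpke~\cite{hulpke} for the history), and they now
reach degree~$48$~\cite{hrt}. Let $T(n)$ be the number of transitive groups of
degree $n$; permutation groups are counted up to permutation isomorphism unless
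we say otherwise. This function is erratic: $T(31)=12$, $T(32)=2801324$ and
$T(33)=162$. Asymptotic work has concentrated on its largest values. Lucchini,
Menegazzo and Morigi~\cite{lmm} proved that $\log T(n)=O(n^2/\sqrt{\log n})$,
and Pyber~\cite{pyber} gave a lower bound of order $n^2/\log n$ when $n$ is a
power of a fixed prime. Our concern is with typical degrees, for which we know
of no earlier estimate of the right order. We ask how many transitive groups
there are, and what most of them look like.

One answer to the second question was proposed by Anagnostopoulou-Merkouri,
Cameron and Suleiman~\cite{acs}. They call a transitive group $G$
\emph{pre-primitive} when the parts of each $G$-invariant partition are the
orbits of some subgroup, which can be taken to be normal. This is the condition
which must be added to quasiprimitivity to give primitivity. Following them, we
write $P(n)$, $QP(n)$ and $PP(n)$ for the numbers of primitive, quasiprimitive
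and pre-primitive groups of degree $n$. Their computations show that
$PP(n)>0.9\,T(n)$ for $10\le n\le20$, and led them to suggest that most
transitive groups are pre-primitive.

Our first theorem gives the typical order of magnitude of $\log T(n)$ and of
$\log PP(n)$.

\begin{thm}\label{t:exp}
For every $\epsilon>0$ there are constants $c,C>0$ such that
\[2^{cn}\le PP(n)\le T(n)\le 2^{Cn}\]
for all $n$ outside a set of upper density at most $\epsilon$.
\end{thm}

Neither constant can be chosen independently of $\epsilon$. Pyber raised the
possibility of an exponential bound for the number of \emph{minimally}
transitive groups, and Xia and Zheng~\cite{xz} recently showed that there is no
such bound for prime power degrees. By Theorem~\ref{t:exp}, in typical degrees
there is one for all transitive groups.

For our second theorem we need a construction. Let $\ell$ be a prime, $R$ a
group of order $m$, $M$ a non-zero right ideal of the group algebra $\F_\ell R$,
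and $Z$ a subgroup of $\F_\ell^\times$. We regard elements of $\F_\ell R$ as
functions from $R$ to $\F_\ell$. The maps
\[(a,x)\mapsto(za+v(x),\,xg)\qquad(v\in M,\ z\in Z,\ g\in R)\]
form a transitive group $G(R,M,Z)=M\rtimes(Z\times R)$ on $\F_\ell\times R$. We
call these groups \emph{standard}. Let $i_\ell(R)$ be the number of right ideals
of $\F_\ell R$, and $\tau(k)$ the number of divisors of $k$.

\begin{thm}\label{t:main}
Let $\epsilon>0$. For each prime $\ell$ there is a set $\mathcal{D}_\ell$ of
square-free integers with least prime factor $\ell$ which has the following
properties. In \textup{(b)--(d)}, $n=\ell m$ tends to infinity in
$\mathcal{D}_\ell$.
\begin{enumerate}
\item $\mathcal{D}_\ell$ has positive lower density. Its lower density relative
to the set of all integers with least prime factor $\ell$ tends to $1$ as
$\ell\to\infty$.
\item With $R$ running over the isomorphism types of groups of order $m$,
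\[T(n)\sim\tau(\ell-1)\sum_R\frac{i_\ell(R)}{|\Aut(R)|}=\ell^{m/4+o(m)}.\]
\item All but an exponentially small proportion of the transitive groups of
degree $n$ are standard groups $G(R,M,Z)$ with $R$ non-abelian.
\item $PP(n)\le T(n)^\epsilon$ for all large $n$.
\end{enumerate}
\end{thm}

For example, $T(n)=2^{n/8+o(n)}$ for a positive proportion of the even numbers.
Parts (c) and (d) show that the pattern seen in small degrees is reversed on a
set of positive density. The link between them is the next observation, together
with the fact that a regular group is pre-primitive only if all its subgroups
are normal~\cite{acs}.

\begin{prop}\label{p:quot}
If $G$ is pre-primitive, then so is the group which it induces on the parts of
any $G$-invariant partition $\Pi$.
\end{prop}

\begin{proof}
An invariant partition of the set of parts gives a $G$-invariant partition
coarser than $\Pi$. The latter is the orbit partition of a subgroup, and this
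subgroup has the required orbits on the parts of $\Pi$.
\end{proof}

In Section~\ref{s:tame} we isolate the arithmetic properties of a typical degree
which we need. In Section~\ref{s:sol} we show that they force every transitive
group to have a soluble subgroup with boundedly many orbits. Its Hall subgroups
then allow us to treat the modules which arise in wreath products as if they
were semisimple. Theorem~\ref{t:exp} is proved in Section~\ref{s:count} and
Theorem~\ref{t:main} in Section~\ref{s:sharp}. The last section returns to the
other statistical questions in~\cite{acs}.

Building imprimitive groups layer by layer inside a wreath product is the usual
computational method~\cite{hulpke}, and restriction of induced modules to
well-chosen subgroups is familiar from work on numbers of
generators~\cite{lmm,tracey}. Several results which we quote depend on the
Classification of Finite Simple Groups. Throughout, $\log$ is the logarithm to
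base~$2$ and $\ln$ the natural logarithm; $\ell$, $p$ and $r$ are primes; and
implied constants are absolute unless indicated.

\section{Tame degrees}\label{s:tame}

We call an integer $d$ \emph{exceptional} if it is the index of a proper
subgroup of a non-abelian simple group not isomorphic to $A_d$. For $y\ge2$, we
say that $n$ is \emph{$y$-tame} if
\begin{itemize}
\item[(T1)] $n$ is not divisible by $p^2$ for any prime $p>y$;
\item[(T2)] every exceptional divisor of $n$ is prime or at most $y$;
\item[(T3)] if $r$ and $p$ are prime divisors of $n$ with $r>y$ and $r\mid p-1$,
then $r\le\log^2p$.
\end{itemize}
Divisors of a $y$-tame number are $y$-tame. The \emph{small part} $s$ of $n$ is
its largest divisor with no prime factor greater than $y$. If $n$ is $y$-tame,
then $n/s$ is odd and square-free.

\subsection{Exceptional divisors}

\begin{lemma}\label{l:exc}
There is a set $\mathcal{E}$, having $O(x^{1/2})$ members up to $x$, with the
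following property. Every exceptional number $d$ has a divisor $e$ such that
$d\mid e!$ and either $e\in\mathcal{E}$ or $e-1$ is an odd prime.
\end{lemma}

\begin{proof}
Cameron, Neumann and Teague~\cite{cnt} showed that $2\pi(x)+O(x^{1/2})$ numbers
$e\le x$ are degrees of primitive groups other than $A_e$ and $S_e$. These
include $p$ and $p+1$ for all primes $p\ge5$, so there are $O(x^{1/2})$ others.
An exceptional prime is $11$, $23$, or $(t^k-1)/(t-1)$ with $t$ a prime
power~\cite{guralnick}, and there are $O(x^{1/2})$ such primes up to $x$. Let
$\mathcal{E}$ consist of these two sparse sets, the numbers $f(f-1)$ with
$f\ge6$, and the numbers from $2$ to $60$.

Let $U$ have index $d>1$ in a non-abelian simple group $S\not\cong A_d$, and let
$M\ge U$ be a maximal subgroup, of index $f$. If $S\not\cong A_f$, take $e=f$.
If $S\cong A_5$, take $e=d$. Otherwise $M\cong A_{f-1}$ is simple and $U<M$, so
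$U$ lies in a maximal subgroup of $M$, of index $f'\ge f-1$. Take $e=f'$ if
$f'\ge f$, and $e=f(f-1)$ if not.
\end{proof}

The numbers $p+1$ are not sparse enough to be discarded at once. Erd\H{o}s and
Wagstaff~\cite{ew} proved the next lemma with $p-1$ in place of $p+1$, and we
follow their method.

\begin{lemma}\label{l:ew}
The upper density of the set of integers divisible by $p+1$ for some prime $p>y$
tends to $0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega(k,t)$ be the number of prime factors of $k$ not exceeding $t$,
counted with multiplicity. We use three standard facts.
\begin{itemize}
\item For $n$ outside a set whose upper density tends to $0$ as $y\to\infty$, we
have $\Omega(n,t)\le\frac43\ln\ln t$ for all $t\ge y$ \cite[Chapter~1]{ht}.
\item The number of primes $p\le x$ for which $(p+1)/2$ has exactly $j\ge1$
distinct prime factors is
$O\bigl(x(\ln\ln x+O(1))^{j-1}/((j-1)!\ln^2x)\bigr)$; see~\cite{ford}. So only
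$O(x/(\ln x)^{1.06})$ primes $p\le x$ satisfy $\Omega(p+1,p)<\frac23\ln\ln p$,
and the sum of the reciprocals of all such primes converges.
\item For $z\ge2$ we have
$\sum_{k\le z}(2/3)^{\Omega(k,p)}=O\bigl(z(\ln\min\{p,z\})^{-1/3}\bigr)$
\cite[Chapter~0]{ht}.
\end{itemize}
By the first two, it suffices to count the numbers $(p+1)k\le x$ with $p>y$ and
$\Omega(k,p)\le\frac23\ln\ln p$. Fix $\delta$ with $0<\delta<\frac12$. For large
$x$, the primes $p>x^{1-\delta}$ account for $O(\delta x)$ numbers. For a smaller
prime $p$ we have $x/p\ge p^\delta$. Since $\frac13-\frac23\ln\frac32>0.06$, the
third fact leaves $O_\delta(x/(p(\ln p)^{0.06}))$ values of $k$. The sum of
$1/(p(\ln p)^{0.06})$ converges, so we may let $y\to\infty$ and then
$\delta\to0$.
\end{proof}

\subsection{Density of tame degrees}

\begin{prop}\label{p:tame}
The set of integers which are not $y$-tame, or have an exceptional divisor
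greater than $y$, has upper density tending to $0$ as $y\to\infty$.
\end{prop}

\begin{proof}
Exceptional divisors are dealt with by Lemmas~\ref{l:exc} and~\ref{l:ew}, since
$\sum_{e\in\mathcal{E}}1/e$ converges and $e\to\infty$ with $d$. Condition (T1)
fails with upper density $O(1/y)$. If (T3) fails then $p=jr+1$ with
$j<2^{\sqrt r}$, so it fails with upper density at most
\[\sum_{r>y}\ \sum_{j<2^{\sqrt r}}\frac1{jr^2}=O(y^{-1/2}).\qedhere\]
\end{proof}

For a prime $\ell$ and a real number $q>\ell$, let $\mathcal{D}(\ell,q)$ be the
set of $2$-tame numbers $n=\ell m$ such that $m$ has no prime divisor less than
$q$ and no exceptional divisor. These numbers are square-free.

\begin{prop}\label{p:dens}
The set $\mathcal{D}(\ell,q)$ has positive lower density. If $\ell\to\infty$,
$q/\ell\to\infty$ and $\log q\sim\log\ell$, then its lower density relative to
the integers with least prime factor $\ell$ tends to~$1$.
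\end{prop}

\begin{proof}
Let $\mathcal{B}$ consist of the primes less than $q$, the squares of primes,
and the numbers $d/\gcd(d,\ell)$, where either $d\ne\ell$ is exceptional, or
$d=rp$ for a pair of primes violating (T3) with $y=2$. Then
$1\notin\mathcal{B}$, and $\ell m\in\mathcal{D}(\ell,q)$ if and only if $m$ has
no divisor in $\mathcal{B}$. Let $\delta(z)$ be the upper density of the integers
with a divisor in $\mathcal{B}$ greater than $z$. By Proposition~\ref{p:tame},
$\delta(z)\to0$.

For a finite set $\mathcal{A}$, let $\nu(\mathcal{A})$ be the density of the
integers with no divisor in $\mathcal{A}$. Behrend~\cite{behrend} proved that
$\nu(\mathcal{A}\cup\mathcal{A}')\ge\nu(\mathcal{A})\nu(\mathcal{A}')$. Fix $z$
with $\delta(z)<\frac12$. For every $z'>z$, the admissible values of $m$ have
lower density at least $\frac12\nu(\mathcal{B}\cap[2,z])-\delta(z')$, and this
is positive for large $z'$.

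Now let $\ell$ be odd, and work with densities relative to the set of $m$ with
no prime factor less than $\ell$. The multiples of any $b$ have relative density
at most $1/b$. By Mertens' theorem, the $m$ with no prime factor less than $q$
have relative density tending to $1$, so we consider only these. The failures of
(T1) and (T3) have relative upper density $O(\ell^{-1/2})$, by the sums used in
Proposition~\ref{p:tame}. If $d\ne\ell$ is an exceptional divisor of $n$, then
$d$ has a prime factor at least $q$. As $n$ is odd, Lemma~\ref{l:exc} gives a
divisor $e\in\mathcal{E}$ of $n$ with $e\ge q$. Either $e\mid m$, or
$e\ge\ell q$ and $e/\ell$ divides $m$. These cases have relative upper density
$O(q^{-1/2}+\ell(\ell q)^{-1/2})$, which tends to $0$.
\end{proof}

\begin{lemma}\label{l:rp}
There is a set $\mathcal{R}$ of density $1$ such that each $n\in\mathcal{R}$ has
prime divisors $r$ and $p$ with $r\mid p-1$, where $r\to\infty$ as $n\to\infty$
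in $\mathcal{R}$.
\end{lemma}

\begin{proof}
Given $z$, the integers with no prime factor in $(z,z']$ have density tending to
$0$ as $z'\to\infty$. For each prime $r\le z'$, the integers with no prime factor
$p\equiv1\pmod r$ have density $0$, since the sum of the reciprocals of these
primes diverges. So suitable primes with $r>z$ exist for a set of $n$ of
density~$1$. Now let $z$ tend to infinity sufficiently slowly.
\end{proof}

\section{Soluble subgroups with few orbits}\label{s:sol}

In this section $G$ is a transitive group whose degree $n$ is $y$-tame, with
small part $s$.

\begin{lemma}\label{l:min}
Let $N=N_1\times\cdots\times N_k$ be a minimal normal subgroup of $G$, where
$N_i\cong S$ is non-abelian simple. Suppose that the length $d$ of the $N$-orbits
has a prime factor $p>y$. Then just one $N_i$ acts non-trivially on each
$N$-orbit, and either $d=p$, or $S\cong A_d$ with $d\ne6$.
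\end{lemma}

\begin{proof}
Take a point $\alpha$, and let $d_i$ be the index of
$N_1\cdots N_{i-1}N_\alpha$ in $N_1\cdots N_iN_\alpha$. Then $d=d_1\cdots d_k$,
and each $d_i$ is the index of a subgroup of $S$. Some $d_j$ is divisible by $p$.
So $p$ divides $|S|$, and $S$ has no proper subgroup of index at most $y$. By
(T2), if $d_i>1$ then $d_i$ is prime or $S\cong A_{d_i}$. In both cases $d_i$ is
the least index of a proper subgroup of $S$, so $d_i=d_j$. Now (T1) gives
$d=d_j$. Thus $N_j$ is primitive and not regular on the $N$-orbit of $\alpha$,
and the other factors, which centralise it, act trivially there. Finally, $6$ is
exceptional and composite, so $d\ne6$.
\end{proof}

If $L$ is transitive of prime degree $p$, then a minimal normal subgroup $S$ is
simple (possibly $C_p$) and contains a Sylow $p$-subgroup. By the Frattini
argument, $L/S$ is cyclic of order dividing $p-1$. For the other primitive groups
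we have the following.

\begin{cor}\label{c:prim}
If $L$ is primitive of degree $d$, where $d\mid n$, then $d\mid s$, or $d$ is
prime, or $L$ is $A_d$ or $S_d$.
\end{cor}

\begin{proof}
A minimal normal subgroup of $L$ is transitive. Apply (T1) if it is abelian, and
Lemma~\ref{l:min} if not.
\end{proof}

We will use the following fact several times. If a finite group maps onto $H$,
and $X$ is a minimal subgroup which still maps onto $H$, then the kernel of
$X\to H$ lies in the Frattini subgroup of $X$. So $X$ is soluble if $H$ is
soluble, and is an $r'$-group if $H$ is an $r'$-group. The next proof combines
this with a standard use of automorphism-invariant classes of soluble subgroups
(compare~\cite{gmp}).

\begin{prop}\label{p:sol}
\begin{enumerate}
\item $G$ has a soluble subgroup $Y$ all of whose orbits have length divisible by
$n/s$.
\item Suppose that $s=1$, that $n$ has no exceptional divisor and no prime
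divisor less than $q$, and that $G$ is insoluble. Then $Y$, which is now
transitive, can be chosen with point stabiliser of order at least $(q-1)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We use induction on $n$, the case $n=1$ being trivial. Let $N$ be a minimal
normal subgroup, with orbits of length $d$, and put $d'=\gcd(d,n/s)$. We claim
that there is a soluble subgroup $D\le N$, with all orbit lengths divisible by
$d'$, such that $G=NN_G(D)$.

If $N$ is abelian take $D=N$, and otherwise if $d'=1$ take $D=1$. In the
remaining case Lemma~\ref{l:min} applies. If $d$ is prime, choose $x_i\in N_i$ of
order $d$. If not, choose $x_i\in N_i\cong A_d$ with all cycles of the odd length
$d'$. The conjugacy class of $\langle x_i\rangle$ in $N_i$ is invariant under
$\Aut(N_i)$. For prime $d$ this is Sylow's theorem. In the other case it holds
because $\langle x_i\rangle$ is normalised by an odd permutation: if $d>d'$,
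interchange two cycles; and if $d=d'$, identify the points with
$\Z/p\Z\times\Z/(d/p)\Z$ and multiply the first coordinate by a primitive root.
Put
\[D=\prod_i\langle x_i\rangle\quad\hbox{if }d>d',\qquad
D=\prod_iN_{N_i}(\langle x_i\rangle)\quad\hbox{if }d=d'.\]
Then $D$ is soluble, its orbits have length $d'$, and its $G$-conjugates are
$N$-conjugate to it. This proves the claim.

Let $K$ be the kernel of $G$ on the set of $N$-orbits, and let $\bar Y\le G/K$ be
given by induction. As $N_G(D)$ maps onto $G/K$, it has a soluble subgroup $Y_0$
mapping onto $\bar Y$. Put $Y=DY_0$. A $Y$-orbit meets the $N$-orbits belonging
to one $\bar Y$-orbit in sets of equal size, and these sets are unions of
$D$-orbits. So its length is divisible by $n/s$.

(b) We follow the same induction. If $N$ is non-abelian then $N_i\cong A_d$, and
$D$ induces a transitive group of order $d\phi(d)/2$ on each $N$-orbit. So
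$|Y_\alpha|\ge\phi(d)/2\ge(q-1)/2$. If $N$ is abelian then $d$ is prime, and $K$
embeds in a direct power of $\mathrm{AGL}(1,d)$. Hence $G/K$ is insoluble, and
the result follows by induction, since $|Y|\ge d|\bar Y|$.
\end{proof}

\begin{cor}\label{c:hall}
For every prime $r$, the group $G$ has an $r'$-subgroup with at most $rs$ orbits.
If $r$ does not divide $n/s$, it has one with at most $s$ orbits.
\end{cor}

\begin{proof}
Take a Hall $r'$-subgroup of $Y$. For each prime $p\ne r$ dividing $n/s$, it
contains a Sylow $p$-subgroup of $Y$, and so all its orbit lengths are divisible
by $p$.
\end{proof}

\section{The number of transitive groups}\label{s:count}

For a finite group $X$, let $a(X)$ be the product of the orders of its abelian
composition factors, and $a_r(X)$ the $r$-part of $a(X)$. We need the following
known results.
\begin{itemize}
\item A primitive group $L$ of degree $d$ satisfies $a(L)\le d^4$, and has at
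most $\log d$ non-abelian composition factors (Pyber~\cite[Theorem~2.10]{pyber};
see also~\cite{gmp}).
\item $\log P(d)=O(\log^2d)$ (Pyber and Shalev~\cite{ps}).
\item If $U$ is a faithful irreducible $\F_rX$-module, then $|H^1(X,U)|<|U|$
(Aschbacher and Guralnick~\cite{ag}).
\item If $d>8$, then $\dim H^1(A_d,U)\le(2/d)\dim U$ for every
$\F_rA_d$-module $U$ (Guralnick and Kimmerle~\cite{gk};
see~\cite[Section~6]{gkkl}).
\end{itemize}
We also use the bound $|\Out(S)|=O(\log|S|)$ for non-abelian simple groups $S$,
which can be read off from the Classification.

\subsection{Full subgroups of wreath products}

Let $H$ be a transitive group of degree $m$, and $L$ a finite group. A subgroup
$G$ of $L\wr H$ is \emph{full} if it projects onto $H$ and the stabiliser in $G$
of each coordinate projects onto $L$. A transitive group of degree $dm$ with a
minimal block of size $d>1$ is a full subgroup of some $L\wr H$, with $L$
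primitive of degree $d$. (We allow $m=1$.)

If $G$ is full, then $G\cap L^m$ has a series of length $m$ whose factors are
isomorphic to subnormal subgroups of $L$. So the composition factors of $G$,
counted with multiplicity, are among those of $L^m\times H$, and
$a(G)\le a(L)^ma(H)$.

Apply this repeatedly to $H$ itself. If its successive primitive components have
degrees $d_1,d_2,\ldots$, and $m_i=m/(d_1\cdots d_i)$, then
$\sum m_i(d_i-1)=m-1$. So, if $m$ has no prime factor less than $q$, where
$q\ge2$, then
\begin{equation}\label{e:a}
\log a(H)\le4\sum_im_i\log d_i\le\frac{4m\log q}{q-1}.
\end{equation}

To count full subgroups, take a chief series $L=L_0>\cdots>L_t=1$. The image of a
full subgroup in $(L/L_j)\wr H$ is full. Suppose that this image $X$ has been
chosen. Put $W=L_j/L_{j+1}$ and $B=W^m$, and let $\hat X$ be the inverse image of
$X$ in $(L/L_{j+1})\wr H$. A \emph{lift} of $X$ is a full subgroup $G$ of
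$(L/L_{j+1})\wr H$ with $GB=\hat X$. Since we work up to conjugacy, it is enough
at each step to count the $B$-conjugacy classes of lifts.

\begin{lemma}\label{l:nonab}
If $L$ is primitive of degree $d$ and $W$ is non-abelian, then $X$ has
$2^{O(\log^2n)}$ classes of lifts, where $n=dm$.
\end{lemma}

\begin{proof}
Write $B=B_1\times\cdots\times B_u$, with $B_i\cong S$ simple. Then $u\le n$ and
$|\Out(S)|=O(n^2)$. A lift $G$ is full, so it permutes the $B_i$ transitively,
and $N_G(B_1)$ induces on $B_1$ a group containing $\Inn(B_1)$. Hence $G\cap B$
is either trivial or a subdirect product of the $B_i$.

Suppose that it is subdirect. By Scott's lemma~\cite{scott}, it is a direct
product of diagonal subgroups, one for each part of a partition of
$\{1,\ldots,u\}$. Such a subgroup is self-normalising in $B$, so
$G=N_{\hat X}(G\cap B)$. For $i$ and $j$ in the same part, $G\cap B$ defines an
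isomorphism $B_i\to B_j$. The family of these isomorphisms, taken modulo inner
automorphisms, determines $G\cap B$ up to $B$-conjugacy, and is invariant under
$GB=\hat X$. It is generated, under composition, inversion and the action of
$\hat X$, by at most $\log u$ of its members, since each new generator at least
doubles the size of the parts obtained so far. So there are at most
$(u^2|\Out(S)|)^{\log u}$ classes of this kind.

Now suppose that $G\cap B=1$, and let $X_1$ be the stabiliser of $B_1$ in $X$.
Then $G$ defines a homomorphism $\psi:X_1\to\Aut(B_1)$ whose image contains
$\Inn(B_1)$. This homomorphism determines the class of $G$
(compare~\cite{grosskovacs}). Indeed, suppose that a second complement
$G'=\{gz(g):g\in G\}$, with $z(g)\in B$, gives the same $\psi$. Identify the
cosets of $G$ in $\hat X$ with $B$, so that $G'$ acts by $b\mapsto b^gz(g)$. It
permutes the coordinates transitively, and the stabiliser of the first coordinate
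fixes the entry $1$ there. The images of this entry in the various coordinates
make up a fixed point of $G'$, so $G'$ is $B$-conjugate to $G$.

The kernel of $\psi$ is the centraliser of one of the factors in a fixed chief
series of $X_1$, and so there are at most $\log|X|\le n^2$ choices for it. Given
the kernel, there are at most $|\Out(S)|$ choices for $\psi$ up to conjugation by
$B_1$.
\end{proof}

If $W$ is abelian, then $B$ is an $X$-module. The lifts meeting $B$ in a given
submodule $M$ give complements to $B/M$ in $\hat X/M$, so the number of classes
of lifts is at most
\begin{equation}\label{e:lifts}
\sum_M|H^1(X,B/M)|.
\end{equation}

\begin{lemma}\label{l:ab}
Let $X$ be a finite group, and $B$ an $\F_rX$-module which is generated by $g$
elements as a module for some $r'$-subgroup $C$ of $X$. Then $B$ has at most
$|B|^g$ submodules, and for each submodule $M$ we have
\[|H^1(X,B/M)|\le|B|^\theta\,a_r(X)^g\]
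with $\theta=1$. If every non-abelian composition factor of $X$ is alternating of
degree at least $q$, where $q>8$, then we may take $\theta=2/q$.
\end{lemma}

\begin{proof}
By Maschke's theorem every submodule is a quotient of $B$ as a $C$-module, and so
is generated by $g$ elements. This gives the first statement.

The order of $H^1(X,B/M)$ is at most the product of the orders of $H^1(X,U)$,
where $U$ runs over the composition factors of $B$, with multiplicity. Put
$\bar X=X/C_X(U)$. By the inflation-restriction sequence,
\[|H^1(X,U)|\le|H^1(\bar X,U)|\,|\Hom_X(C_X(U),U)|
\le|H^1(\bar X,U)|\prod_V|\Hom_C(V,U)|,\]
where $V$ runs over the factors of $r$-power order in a chief series of $X$.
Since $\F_rC$ is semisimple,
\[\prod_U|\Hom_C(V,U)|=|\Hom_C(V,B)|=|\Hom_C(B,V)|\le|V|^g.\]
So it remains to show that $|H^1(\bar X,U)|\le|U|^\theta$. For $\theta=1$ this is
the theorem of Aschbacher and Guralnick.

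For the last statement we may assume that $\bar X\ne1$. A minimal normal subgroup
$N$ of $\bar X$ fixes no non-zero vector, so $H^1(\bar X,U)$ embeds in
$H^1(N,U)$. If $N$ is abelian, then it is an $r'$-group and $H^1(N,U)=0$.
Otherwise $U$ is a direct sum of non-trivial irreducible $N$-modules $U'$. For
each of them, some simple factor $N_i$ of $N$ fixes no non-zero vector, so
$H^1(N,U')$ embeds in $H^1(N_i,U')$. Now apply the theorem of Guralnick and
Kimmerle.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{t:upper}
Let $n>1$ be $y$-tame, with small part $s$.
\begin{enumerate}
\item If $n=dm$ with $d>1$, then at most $T(m)\,2^{O(s^2m\log^4d)}$ transitive
groups of degree $n$ have a minimal block of size $d$.
\item If $n$ has no prime factor less than $q$, where $q\ge2$, then
\[\log T(n)=O(s^2n(\log^4q)/q).\]
In particular, $\log T(n)=O(s^2n)$.
\end{enumerate}
\end{thm}

\begin{proof}
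(a) There are $T(m)$ choices for $H$ and $2^{O(\log^2d)}$ for the primitive group
$L$. We count the full subgroups of $L\wr H$. By Lemma~\ref{l:nonab}, the
non-abelian chief factors of $L$ contribute $O(\log d\log^2n)=O(m\log^3d)$ in all
to the logarithm of the number of classes.

Consider a chief factor $W$ of order $r^w$. We claim that $H$ has an
$r'$-subgroup with at most $h=s^2\log^2d$ orbits. By Corollary~\ref{c:hall}, we
may assume that $r>y$ and $r\mid m$, and it is enough to show that
$r\le\max\{s,\log^2d\}$. If $d\mid s$ then $r\le d\le s$. Otherwise, since $r$ is
odd and $r\ne d$ by (T1), Corollary~\ref{c:prim} and the remark before it show
that $d$ is prime and $r\mid d-1$. Then $r\le\log^2d$ by (T3), and the claim is
proved.

So $X$ has an $r'$-subgroup with at most $h$ orbits on the coordinates, and $B$
is generated by at most $hw$ elements as a module for this subgroup. Both
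$\log|B|$ and $\log a(X)$ are $O(m\log d)$, by Pyber's bound and~(\ref{e:a}). By
(\ref{e:lifts}) and Lemma~\ref{l:ab}, the factor $W$ contributes $O(hwm\log d)$.
The sum of the numbers $w$ over all abelian chief factors is at most $4\log d$,
and (a) follows.

(b) There are at most $n$ choices for $d$, and $\log n=O(m\log d)$. Each choice
satisfies $d\ge q$, so that $(\log^4d)/d=O((\log^4q)/q)$. By (a), there is a
proper divisor $m$ of $n$ with
\[\log T(n)\le\log T(m)+O(s^2n(\log^4q)/q).\]
As $m\le n/2$, iterating this inequality gives a geometric series.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{l:lower}
Let $L$ be a permutation group of degree $b$ with a transitive normal subgroup
$N$ such that $L/N\cong C_2^{2k}$, and let $m$ be coprime to $|L|$. Then at least
$2^{k^2m}/(b!\,m^{b+1})$ transitive groups of degree $bm$ contain $N\wr C_m$.
\end{lemma}

\begin{proof}
As a $C_m$-module, $(L/N)^m=V\oplus V$ with $V=(\F_2C_m)^k$. The graphs of the
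endomorphisms of $V$ give $2^{k^2m}$ subgroups $K$ with $N^m\le K\le L^m$ which
are invariant under $C_m$, and hence as many transitive subgroups $K\rtimes C_m$
of $S_{bm}$. If two of them are conjugate, then by the Schur--Zassenhaus theorem
they are conjugate under the normaliser of $C_m$. As $C_m$ is semiregular with
$b$ orbits, this normaliser has order at most $b!\,m^{b+1}$.
\end{proof}

We recall from~\cite{acs} that transitive abelian groups are pre-primitive, and
that pre-primitivity is preserved on passing to overgroups and on forming
imprimitive wreath products.

\begin{proof}[Proof of Theorem~\ref{t:exp}]
By Proposition~\ref{p:tame} we can choose $y$, and then $z$, so that every $n$
outside a set of upper density at most $\epsilon$ is $y$-tame, has small part
$s\le z$, and has two distinct prime factors $p_1,p_2$ in $(y,z]$. For these $n$
the upper bound follows from Theorem~\ref{t:upper}.

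Write $n=sp_1p_2m$, so that $m$ is coprime to $2p_1p_2$ and $m\ge n/z^3$. Apply
Lemma~\ref{l:lower} with $L$ the direct product of the dihedral groups of degrees
$p_1$ and $p_2$, with $N=C_{p_1p_2}$ and $k=1$. We obtain $2^{m-o(m)}$
pre-primitive groups $G$ of degree $n/s$. The groups $S_s\wr G$ are pre-primitive
of degree $n$. If $s>1$, such a group has a unique minimal non-trivial invariant
partition, on whose parts it induces $G$. So different groups $G$ give different
groups of degree $n$, and $PP(n)\ge2^{n/(2z^3)}$ for all large $n$ in our set.
\end{proof}

\paragraph{Remark} By Theorem~\ref{t:main}, $c$ must tend to $0$ with $\epsilon$.
Also $C$ must tend to infinity. For Kov\'acs and Newman~\cite{kn} constructed
transitive $2$-groups $L$ of degree $b=2^j$ which need at least a constant times
$b/\sqrt j$ generators. Some $j$ elements of $L$ generate a transitive subgroup.
Taking $N$ to contain these elements and the Frattini subgroup, we see from
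Lemma~\ref{l:lower} that $(\log T(n))/n$ is at least a constant times $b/j$ for
all large odd multiples $n$ of $b$, provided that $j$ is large.

\paragraph{Remark} The number of transitive subgroups of $S_n$ lies between
$(n-2)!$ (count the regular cyclic subgroups) and $n!\,T(n)$. So it is
$n^{n+o(n)}$ as $n\to\infty$ through a set of density~$1$.

\section{Degrees for which few transitive groups are pre-primitive}
\label{s:sharp}

We now prove Theorem~\ref{t:main}. Fix a prime $\ell$, and put
\[q=K\ell\log^4\ell,\qquad\eta=\ell(\log^4q)/q,\]
where $K\ge5$ is a large constant depending only on $\epsilon$. Since
$\eta\le(5+\log K)^4/K$, we can make $\eta$ as small as we wish, uniformly in
$\ell$. We take
\[\mathcal{D}_\ell=\mathcal{D}(\ell,q)\cap\mathcal{R}.\]
Part (a) of the theorem follows from Proposition~\ref{p:dens} and
Lemma~\ref{l:rp}.

From now on $n=\ell m\in\mathcal{D}_\ell$, and $m$ is large in terms of $q$. We
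apply the earlier results with $y=2$, so the small part of $m$ is $1$ and that of
$n$ is at most $2$. Our error terms will be
\[E=m(\log^2q)/q,\qquad E^*=m(\log^4q)/q=\eta m/\ell.\]
Let $H$ be transitive of degree $m$. By Corollary~\ref{c:hall}, it has a
transitive $r'$-subgroup for each prime $r\le\ell$. Since $m$ has no exceptional
divisor, each primitive component of $H$ is soluble, alternating or symmetric. So
the non-abelian composition factors of $H$ are alternating of degree at
least~$q$.

\subsection{Submodules of monomial modules}

\begin{lemma}\label{l:top}
Let $H$ be a soluble transitive group of degree $m$ whose point stabiliser $A$
has order coprime to $m$. Then $H=R\rtimes A$ with $R$ regular and $A$ abelian,
and $A$ acts faithfully on a cyclic normal subgroup $F$ of $H$ contained in $R$.
If $H$ is pre-primitive, then $R$ is cyclic.
\end{lemma}

\begin{proof}
If $H$ has a non-trivial normal $p$-subgroup then $p\mid m$. So the Fitting
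subgroup $F$ has order dividing $m$, and is cyclic. It is self-centralising, so
$H/F$ is abelian. Hence $H$ has a normal Hall subgroup $R$ of order $m$, and the
first assertion follows.

Suppose that $H$ is pre-primitive, and let $p\mid m$. By coprime action, $A$
normalises a Sylow $p$-subgroup $Q$ of $R$. The subgroup $QA$ is the stabiliser
of a block of size $p$, so it contains a normal subgroup $N$ of $H$ which is
transitive on this block. Then $p$ divides $|N|$, and so $N\cap R=Q$. Thus all
Sylow subgroups of $R$ are normal, and $R$ is cyclic.
\end{proof}

The number of subspaces of a $\mu$-dimensional vector space over a field of order
$t$ lies between $t^{(\mu^2-1)/4}$ and $8t^{\mu^2/4}$. (The number of dimension
$j$ is between $t^{j(\mu-j)}$ and $3.5\,t^{j(\mu-j)}$, and
$\sum_j2^{-(j-\mu/2)^2}<2.2$.) Applying this to each homogeneous component, we
see that a semisimple $\F_rX$-module $V$ of composition length $\lambda$ has at
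most
\begin{equation}\label{e:ss}
8^\lambda\,|\End_X(V)|^{1/4}
\end{equation}
submodules.

For our modules the factor $8^\lambda$ is negligible. Let $r\le\ell$, and let $X$
be a group of monomial matrices on $B=\F_r^m$ which is transitive on the
coordinates. Let $p$ be the largest prime factor of $m$; it tends to infinity
with $m$, since $m$ is square-free. A Sylow $p$-subgroup of $X$ has at most $m/p$
orbits on the coordinates, so the composition factors of $B$ on which it acts
trivially have total dimension at most $m/p$. Every other composition factor has
more than $p$ elements. So the composition length of $B$ satisfies
\begin{equation}\label{e:len}
\lambda\le\frac mp+\frac{m\log\ell}{\log p}=o(m),
\end{equation}
and we may assume that $8^\lambda\le2^E$.

We write $\sigma(B)$ for the largest number of submodules of an $\F_rX$-module
which has the same composition factors as $B$, with the same multiplicities.
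Replacing $X$ by a subgroup cannot decrease $\sigma(B)$.

\begin{prop}\label{p:sub}
Let $r\le\ell$ be prime, and let $X$ be a group of monomial matrices on
$B=\F_r^m$ which induces a transitive group $H$ on the coordinates. Let $D$ be
the group of diagonal matrices in $X$, and $k$ the order of a point stabiliser
in $H$.
\begin{enumerate}
\item $\sigma(B)\le r^{m/(4k)}\,2^{O(E)}$.
\item If $D$ contains a non-scalar matrix, or if $H$ is pre-primitive, then
$\sigma(B)\le2^{O(E)}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $C$ is an $r'$-subgroup of $X$ which is transitive on the coordinates, then
$\sigma(B)\le2^E|\End_C(B)|^{1/4}$, by (\ref{e:ss}) and~(\ref{e:len}).

Suppose that $D$ is not scalar, and choose such a subgroup $C$ containing $D$.
Partition the coordinates according to the character by which $D$ acts on them.
This partition is $H$-invariant and has more than one part, so its parts have
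size at most $m/q$. A $C$-endomorphism is determined by the image of the first
basis vector, and this image is supported on one part. So
$\dim\End_C(B)\le m/q$, and $\sigma(B)\le2^{O(E)}$.

From now on $D$ is scalar, and so is central of order coprime to $m$. It is
enough to treat soluble $H$. For if $H$ is insoluble, then (a), applied to the
inverse image of the subgroup in Proposition~\ref{p:sol}(b), gives
$\sigma(B)\le2^{O(E)}$.

Let $C$ be a Hall subgroup of $X$ for the primes dividing $m$; it is faithful and
transitive on the coordinates. If $k$ is not coprime to $m$, then $C$ is not
regular. The fixed points of a point stabiliser in $C$ form a proper block, of
size at most $m/q$, and its other orbits have length at least $q$. So $C$ has rank
at most $2m/q$. The rank is an upper bound for $\dim\End_C(B)$, and again
$\sigma(B)\le2^{O(E)}$.

We are left with $H=R\rtimes A$ as in Lemma~\ref{l:top}. Here $C\cong R$, and $B$
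is the regular $C$-module. If $H$ is pre-primitive, then $C$ is cyclic and this
module is multiplicity-free, so $\sigma(B)\le2^E$ by~(\ref{e:len}). This completes
the proof of (b).

For (a), replace $A$ by a minimal subgroup of order at least $\min\{k,q\}$, and
$X$ by the inverse image of the new group $RA$. Then $|A|$ is a product of at
most $1+\log q$ primes. So $A$ acts faithfully on a subgroup $N$ of $F$ whose
order is a product of at most $1+\log q$ primes. The inverse image of $N$ in $X$
is $D\times N$, so we may regard $N$ as a normal subgroup of $X$. The image of
$C_X(N)$ in $RA$ is normal and meets the Hall subgroup $A$ trivially. Hence it
lies in $R$, and $C_X(N)$ is an $r'$-group.

Let $V$ be a module with the same composition factors as $B$. Write
$V=V_0\oplus V_1$, where $V_1$ is the sum of the faithful irreducible
$N$-submodules and $V_0$ is the sum of the others. Every $X$-submodule decomposes
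in the same way, and so does $B$. As a $C$-module $V$ is regular, so a subgroup
of $N$ of prime order $p$ has a fixed space of dimension $m/p$. Thus
$\dim V_0\le(1+\log q)m/q$. Every submodule of $V_0$ is cyclic, so there are at
most $|V_0|=2^{O(E)}$ of them.

Over the algebraic closure of $\F_r$, the group $X/C_X(N)$ permutes the faithful
linear characters of $N$ semiregularly. So every section of $V_1$ becomes induced
from the $r'$-group $C_X(N)$, and is therefore projective. It follows that $V_1$
is semisimple, and that $V_1\cong B_1$. Now $B$ is induced from a
one-dimensional module $W$ for the stabiliser $X_1$ of a coordinate, and
$X_1/D\cong A$ permutes the eigenspaces of $N$ in $B_1$ semiregularly. An
eigenvector for $X_1$ with given character is determined by its components in one
eigenspace from each orbit. Hence
\[\dim\End_X(B_1)=\dim\Hom_X(B,B_1)=\dim\Hom_{X_1}(W,B_1)\le m/|A|.\]
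By (\ref{e:ss}), $V_1$ has at most $2^Er^{m/(4|A|)}$ submodules. Since
$|A|\ge\min\{k,q\}$ and $r^{m/q}\le2^E$, this proves (a).
\end{proof}

\begin{cor}\label{c:sub}
Let $H$ be transitive of degree $m$, and let $e\mid\ell-1$. Then the permutation
module $(\Z/e\Z)^m$ has at most $e^{m/4}\,2^{O(E^*)}$ submodules, and at most
$2^{O(E^*)}$ if $H$ is pre-primitive.
\end{cor}

\begin{proof}
Call the module $V$, and let $r$ be a prime dividing $e$. If $D$ is a submodule
and $D'=D\cap rV$, then $D/D'$ lies in the kernel of multiplication by $r$ on
$V/D'$. This kernel has the same composition factors as the cokernel, which is
$V/rV\cong\F_r^m$. So there are at most $\sigma(\F_r^m)$ choices for $D$ given
$D'$. Also $rV$ is the permutation module with $e/r$ in place of $e$. By
induction, the number of submodules is at most the product of $\sigma(\F_r^m)$
over the prime factors $r$ of $e$, with multiplicity. There are at most
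$\log\ell$ factors, and Proposition~\ref{p:sub} applies to each.
\end{proof}

\subsection{Groups which are not standard}

\begin{prop}\label{p:nonst}
\begin{enumerate}
\item The number of transitive groups of degree $n$ which are not standard is at
most
\[\bigl((\ell-1)^{m/4}+\ell^{m/8}\bigr)2^{O(\eta m/\ell)}+2^{O(\eta m)}.\]
\item $PP(n)\le2^{O(\eta m)}$.
\end{enumerate}
\end{prop}

\begin{proof}
A minimal block has size $\ell$ or at least $q$. By Theorem~\ref{t:upper}, the
number of groups with a minimal block of size at least $q$ is
$2^{O(n(\log^4q)/q)}=2^{O(\eta m)}$.

Any other group $G$ is a full subgroup of $L\wr H$, where $L$ and $H$ are
transitive of degrees $\ell$ and $m$. By Theorem~\ref{t:upper} there are
$2^{O(E^*)}$ choices for $L$ and $H$, and we fix them. Let $k$ be the order of a
point stabiliser in $H$, and $S$ the minimal normal subgroup of $L$, so that
$L/S\cong C_e$ with $e\mid\ell-1$. Let $X$ be the image of $G$ in $C_e\wr H$, and
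put $D=X\cap C_e^m$.

Given $D$, there are at most $|H^1(H,C_e^m/D)|$ choices for $X$ up to conjugacy.
The module $C_e^m/D$ has a series with at most $\log\ell$ factors, each a
quotient of a permutation module $\F_r^m$ with $r<\ell$. Lemma~\ref{l:ab}
applies with $g=1$ and $\theta=2/q$; so, by~(\ref{e:a}), the first cohomology
group of each factor has order $2^{O(E)}$. Hence there are $2^{O(E^*)}$ choices
for $X$.

Next we count the classes of lifts of $X$. If $S$ is non-abelian there are
$2^{O(E)}$, by Lemma~\ref{l:nonab}. If $S=C_\ell$, then $X$ is a monomial group
on $B=\F_\ell^m$ with diagonal subgroup $D$, and $a_\ell(X)\le a(H)$. By
(\ref{e:a}), (\ref{e:lifts}) and Lemma~\ref{l:ab}, there are at most
$\sigma(B)2^{O(E)}$ classes of lifts. Combining this with
Proposition~\ref{p:sub} and Corollary~\ref{c:sub}, we find that
\begin{itemize}
\item at most $(\ell-1)^{m/4}\,2^{O(E^*)}$ groups have $S$ non-abelian, or have
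$S=C_\ell$ and $D$ not scalar;
\item at most $\ell^{m/(4k)}\,2^{O(E^*)}$ groups have $S=C_\ell$ and $D$ scalar;
\item if $H$ is pre-primitive, there are only $2^{O(E^*)}$ groups in all.
\end{itemize}
The last statement and Proposition~\ref{p:quot} give (b).

For (a), it remains to show that $G$ is standard if $S=C_\ell$, $D$ is a group
$Z$ of scalars, and $k=1$. Then $H$ is a regular group $R$, of order coprime to
$\ell(\ell-1)$. By the Schur--Zassenhaus theorem we may conjugate so that
$X=Z\times R$, and then conjugate by an element of $B$ so that $G$ contains
$Z\times R$. Thus $G=G(R,G\cap B,Z)$.
\end{proof}

\subsection{Standard groups}

\begin{lemma}\label{l:iso}
The permutation isomorphism type of a standard group $G(R,M,Z)$ of degree $n$
determines $Z$ and the isomorphism type of $R$. Moreover, $G(R,M,Z)$ and
$G(R,M',Z)$ are permutation isomorphic if and only if some automorphism of $R$
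maps $M$ to $M'$.
\end{lemma}

\begin{proof}
The order of the group determines $|Z|$, and $R$ is a Hall subgroup for the
primes dividing $m$. This gives the first statement. In the second, the condition
is clearly sufficient.

Conversely, suppose that a permutation $\beta$ conjugates $G(R,M,Z)$ to
$G(R,M',Z)$. Since Hall subgroups of the same order in a soluble group are
conjugate, we may assume that $\beta$ normalises $R$. It carries the normal Sylow
$\ell$-subgroup $M$ to $M'$. These subgroups have the sets $\F_\ell\times\{x\}$
as their orbits, and induce the translation group on each. So $\beta$ has the
form
\[(a,x)\mapsto(u(x)a+c(x),\,x^\alpha),\]
where the permutation $\alpha$ normalises the right regular representation of
$R$. Multiplying $\beta$ by an element of $R$, we may assume that
$\alpha\in\Aut(R)$. Then the map $(a,x)\mapsto(u(x)a+c(x),x)$ normalises $R$, and
so centralises it, since it fixes the second coordinate. Thus $u$ and $c$ are
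constant. This map therefore normalises $M$, and $M'=M^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have already proved (a). By Lemma~\ref{l:iso}, the number of standard groups
is $\tau(\ell-1)$ times the sum, over the groups $R$ of order $m$, of the number
of orbits of $\Aut(R)$ on the non-zero right ideals of $\F_\ell R$. A group of
square-free order is a split extension of one cyclic group by another. So there
are at most $m^2$ groups $R$, and each has $|\Aut(R)|\le m^2$.

If $1\ne\alpha\in\Aut(R)$, the right ideals fixed by $\alpha$ are submodules of
the permutation module for $R\langle\alpha\rangle$. This group is not regular, so
by Proposition~\ref{p:sub}(a) there are at most $\ell^{m/8}2^{O(E)}$ of them. We
apply the Orbit-Counting Lemma, and add the bound of
Proposition~\ref{p:nonst}(a). Both $\ell-1$ and $\sqrt\ell$ are at most
$2^{-1/\ell}\ell$. So, if $\eta$ is less than a suitable absolute constant, then
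\begin{equation}\label{e:final}
T(n)=\tau(\ell-1)\sum_R\frac{i_\ell(R)}{|\Aut(R)|}
+O\bigl(\ell^{m/4}\,2^{-m/(5\ell)}\bigr),
\end{equation}
and the error term also bounds the number of groups which are not standard.

By (\ref{e:ss}) and~(\ref{e:len}), $i_\ell(R)\le\ell^{m/4+o(m)}$ for every $R$.
For a lower bound, write $\F_\ell R$ as a direct sum of matrix algebras, of
degrees $\mu_i$ over fields of orders $\ell^{f_i}$. Then $\sum f_i\mu_i^2=m$, and
$\sum f_i$ is the number $k(R)$ of conjugacy classes of $R$. Our lower bound for
numbers of subspaces gives
\[i_\ell(R)\ge\ell^{(m-k(R))/4}.\]
Since $n\in\mathcal{R}$, there are primes $r$ and $p$ dividing $m$, with
$r\mid p-1$ and $r\to\infty$. For the non-abelian group
$R=(C_p\rtimes C_r)\times C_{m/(pr)}$ we have
\[k(R)=\frac m{pr}\Bigl(r+\frac{p-1}r\Bigr)\le\frac{2m}r=o(m).\]
So the main term in (\ref{e:final}) is $\ell^{m/4+o(m)}$, and (b) follows. If $R$
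is cyclic then $i_\ell(R)=2^{o(m)}$ by~(\ref{e:len}), which gives (c). Finally,
(d) follows from (b) and Proposition~\ref{p:nonst}(b), once $\eta$ is small
enough in terms of $\epsilon$.
\end{proof}

\section{Related questions}

\subsection{Commuting partitions}

Anagnostopoulou-Merkouri, Bailey and Cameron~\cite{abc} say that a transitive
group has the \emph{OB property} if its invariant equivalence relations commute
pairwise. This is weaker than pre-primitivity, and holds for the great majority
of groups of small degree. It too fails for almost all transitive groups with
degrees in $\mathcal{D}_\ell$. For a non-abelian group $R$ of square-free order
has two distinct subgroups of the same prime order, and their product is not a
subgroup. Their coset partitions lift to invariant partitions of $G(R,M,Z)$ which
do not commute.

\subsection{Correlation with quasiprimitivity}

The authors of~\cite{acs} ask about the size and sign of the correlation between
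pre-primitivity and quasiprimitivity. The quantity in their table is
\[\frac{P(n)}{T(n)}-\frac{PP(n)\,QP(n)}{T(n)^2}.\]
Heath-Brown, Praeger and Shalev~\cite{hps} proved that, for a set of $n$ of
density~$1$, the only quasiprimitive groups of degree $n$ are $A_n$ and $S_n$. For
$n\in\mathcal{R}$ there is a regular group with a non-normal subgroup, so
$PP(n)<T(n)$. Hence for almost all $n$ the quantity is positive and less than
$2/T(n)$, which by Theorem~\ref{t:exp} is typically exponentially small.
Nevertheless the two properties can be far from independent. The ratio
$T(n)P(n)/(PP(n)QP(n))$, which would be $1$ if they were, is at least
$T(n)^{1-\epsilon}$ for almost all $n\in\mathcal{D}_\ell$.

\subsection{Other degrees}

Theorem~\ref{t:main} covers a positive proportion of degrees, but not almost all
of them. It says nothing about multiples of $4$ or $6$, for instance, where
Lemma~\ref{l:lower} supplies large families of pre-primitive groups. Nor does it
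determine the proportion of pre-primitive groups among all transitive groups of
degree at most $x$, a count which is dominated by degrees with a large prime
power factor.

\paragraph{Problem} Does $(\log T(n))/n$ have a limiting distribution? Is there a
set of degrees of positive density along which $PP(n)/T(n)\to1$?

\begin{thebibliography}{99}

\bibitem{abc}
M. Anagnostopoulou-Merkouri, R. A. Bailey and P. J. Cameron, Permutation groups,
partition lattices and block structures, arXiv:2409.10461.

\bibitem{acs}
M. Anagnostopoulou-Merkouri, P. J. Cameron and E. Suleiman, Pre-primitive
permutation groups, arXiv:2302.13703.

\bibitem{ag}
M. Aschbacher and R. Guralnick, Some applications of the first cohomology group,
\emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{behrend}
F. A. Behrend, Generalization of an inequality of Heilbronn and Rohrbach,
\emph{Bull. Amer. Math. Soc.} \textbf{54} (1948), 681--684.

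\bibitem{cnt}
P. J. Cameron, P. M. Neumann and D. N. Teague, On the degrees of primitive
permutation groups, \emph{Math. Z.} \textbf{180} (1982), 141--149.

\bibitem{ew}
P. Erd\H{o}s and S. S. Wagstaff, Jr., The fractional parts of the Bernoulli
numbers, \emph{Illinois J. Math.} \textbf{24} (1980), 104--112.

\bibitem{ford}
K. Ford, A Hardy--Ramanujan type inequality for shifted primes and sifted sets,
arXiv:2101.03440.

\bibitem{grosskovacs}
F. Gross and L. G. Kov\'acs, On normal subgroups which are direct products,
\emph{J. Algebra} \textbf{90} (1984), 133--168.

\bibitem{guralnick}
R. M. Guralnick, Subgroups of prime power index in a simple group,
\emph{J. Algebra} \textbf{81} (1983), 304--311.

\bibitem{gkkl}
R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky, Presentations of
finite simple groups: profinite and cohomological approaches,
\emph{Groups Geom. Dyn.} \textbf{1} (2007), 469--523.

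\bibitem{gk}
R. M. Guralnick and W. Kimmerle, On the cohomology of alternating and symmetric
groups and decomposition of relation modules, \emph{J. Pure Appl. Algebra}
\textbf{69} (1990), 135--140.

\bibitem{gmp}
R. M. Guralnick, A. Mar\'oti and L. Pyber, Normalizers of primitive permutation
groups, \emph{Adv. Math.} \textbf{310} (2017), 1017--1063.

\bibitem{ht}
R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press,
Cambridge, 1988.

\bibitem{hps}
D. R. Heath-Brown, C. E. Praeger and A. Shalev, Permutation groups, simple
groups, and sieve methods, \emph{Israel J. Math.} \textbf{148} (2005), 347--375.

\bibitem{hrt}
D. Holt, G. Royle and G. Tracey, The transitive groups of degree 48 and some
applications, \emph{J. Algebra} \textbf{607} (2022), 372--386.

\bibitem{hulpke}
A. Hulpke, Constructing transitive permutation groups,
\emph{J. Symbolic Comput.} \textbf{39} (2005), 1--30.

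\bibitem{kn}
L. G. Kov\'acs and M. F. Newman, Generating transitive permutation groups,
\emph{Quart. J. Math. Oxford} (2) \textbf{39} (1988), 361--372.

\bibitem{lmm}
A. Lucchini, F. Menegazzo and M. Morigi, Asymptotic results for transitive
permutation groups, \emph{Bull. London Math. Soc.} \textbf{32} (2000), 191--195.

\bibitem{pyber}
L. Pyber, Asymptotic results for permutation groups, in \emph{Groups and
Computation}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{11},
Amer. Math. Soc., Providence, RI, 1993, pp.~197--219.

\bibitem{ps}
L. Pyber and A. Shalev, Asymptotic results for primitive permutation groups,
\emph{J. Algebra} \textbf{188} (1997), 103--124.

\bibitem{scott}
L. L. Scott, Representations in characteristic $p$, in \emph{The Santa Cruz
Conference on Finite Groups}, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math.
Soc., Providence, RI, 1980.

\bibitem{tracey}
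G. M. Tracey, Minimal generation of transitive permutation groups,
\emph{J. Algebra} \textbf{509} (2018), 40--100.

\bibitem{xz}
B. Xia and S. Zheng, Asymptotic enumeration of minimally transitive permutation
groups, arXiv:2608.25792.

\end{thebibliography}

\end{document}
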